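# A short proof of the Fay relations for the reduced elliptic associator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schneps determined the correction terms in the Fay relations satisfied, modulo $2\pi i$, by the Lie-like elliptic generating series and the Lie-like elliptic associator. We give a short algebraic proof of her theorem. We first show that the Fay operator on moulds is the operator $\mu$ on non-commutative power series that contracts two adjacent letters by the symplectic form. The two Lie-like series are values of one derivation $\psi$, and a single defining equation of Enriquez's Lie algebra $\mathfrak{grt}_{ell}$ shows that $[\mu,\psi]$ is the bracket with $\sum\zeta(r)[a,b]^{r-1}$, summed over odd $r\ge3$. Both families of Fay relations follow at once. The same identity gives closed formulas for the elliptic generating series itself and for the logarithm of the reduced elliptic associator.

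## §0. Introduction

The elliptic associator of Enriquez [En] is built from iterated integrals of the Kronecker function, from which it inherits a family of *Fay relations* [BMS]. Regularization introduces correction terms into these relations. In [S], Schneps computed the corrections for two Lie series attached to the associator modulo $2\pi i$. The purpose of this article is to reprove her result by a much shorter route.

Let $K$ be a commutative $\mathbb Q$-algebra. Let $U=K\langle\langle a,b\rangle\rangle$, let $L\subset U$ be the space of Lie series, and set $t=[a,b]$. All linear maps are continuous, and identities between infinite series are read degree by degree.

A *mould* is a family of functions $B(u_1,\dots,u_r)$, one for each *depth* $r$. Apart from its term in $a$, a Lie series is a series in the elements $C_k=ad(a)^{k-1}(b)$. Its mould is obtained by dropping that term and applying
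$$ma:\ C_{k_1}\cdots C_{k_r}\mapsto(-u_1)^{k_1-1}\cdots(-u_r)^{k_r-1}.$$
The signs are those of [S1] and [S, §2.4]. We write $B'=B/(u_1\cdots u_r)$ and $\overline u_i=u_1+\cdots+u_i$. The *Fay operator* is
$$\mathcal F(B)(u_1,\dots,u_r)=B(u_1,\dots,u_r)+\sum_{i=1}^{r-1}B(u_2,\dots,u_i,-\overline u_i,\overline u_{i+1},u_{i+2},\dots,u_r)+B(u_2,\dots,u_r,-\overline u_r).$$

The series studied in [S] come from a derivation $\psi$ of $U$, recalled in §2.1, and from the Bernoulli series
$$t_{01}=-\frac{ad(b)}{e^{ad(b)}-1}(a)=-a-\tfrac12t+\hat t,\qquad \hat t=-\sum_{n\ge2\text{ even}}\frac{B_n}{n!}\,ad(b)^n(a).\tag{0.1}$$
They are the *Lie-like elliptic generating series* $\bar{\mathbf e}_\tau=\psi(a)$ and the *Lie-like elliptic associator* $\bar{\mathbf a}_\tau=\psi(t_{01})$. We denote their moulds by $\bar{\mathbf e}(\tau)$ and $\bar{\mathbf a}(\tau)$. Set $T=ma(\hat t)$, and let $c_r=\zeta(r)/r$ for odd $r\ge3$ and $c_r=0$ otherwise.

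**Outline of the article.**

In §1 we identify $\mathcal F$ with the *contraction* $\mu:U\to U$. On words in letters $z_i\in\{a,b\}$, it is defined by
$$\mu(z_1\cdots z_n)=\sum_{i=1}^{n-1}\omega(z_i,z_{i+1})\,z_1\cdots z_{i-1}z_{i+2}\cdots z_n,\tag{0.2}$$
where $\omega(b,a)=1$, $\omega(a,b)=-1$ and $\omega(a,a)=\omega(b,b)=0$. We also recover the first result of [S], which concerns the elliptic Kashiwara–Vergne Lie algebra, although we do not need it afterwards.

**Theorem A** (Schneps). *The map $ma$ identifies $\mathfrak{krv}_{ell}$ with the space of alternal, push-invariant polynomial moulds $A$ for which there are constants $k_r$ with $\mathcal F(A')=k_r(u_2+\cdots+u_r)$ in every depth $r\ge2$.*

In §2 we prove that for all $f\in U$,
$$\mu(\psi(f))=\psi(\mu(f))+[f,Z],\qquad\text{where } Z=\sum_{r\ge3\text{ odd}}\zeta(r)\,t^{r-1}.\tag{0.3}$$
In §3 we take $f=a$ and $f=t_{01}$, and obtain the main theorem of [S].

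**Theorem B** (Schneps). *For all $r\ge2$, we have*
$$\mathcal F\big(\bar{\mathbf e}'(\tau)\big)(u_1,\dots,u_r)=-rc_r(u_2+\cdots+u_r)$$
*and*
$$\mathcal F\big(\bar{\mathbf a}'(\tau)\big)(u_1,\dots,u_r)=rc_r(u_2+\cdots+u_r)+\sum_{\substack{3\le i\le r-1\\ i\text{ odd}}}\zeta(i)\Big(T'(u_2,\dots,u_{r-i+1})-T'(u_{i+1},\dots,u_r)\Big).$$
*Both expressions vanish when $r$ is even.*

These are Theorems 3.1 and 3.4 of [S]. The introduction of [S] prints both $t_{01}$ and the linear term of the second formula with the opposite sign; we follow the body of that article.

The proof in [S] uses the Alekseev–Torossian inclusion $\mathfrak{grt}\subset\mathfrak{krv}$, the extension of Enriquez's section to $\mathfrak{krv}$, Écalle's theorem on the mould $pal$, and a result of Hain and Matsumoto. It also needs two long computational appendices. None of this is used here: the roles of the appendices are taken by Lemma 1.2 and formula (1.2.2). The only outside inputs are the construction of $\psi$, which is needed to state the theorem, and the terms of the Drinfel'd associator that are linear in one variable.

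Several ingredients come from earlier work. Cao, Li and Zhou [CLZ1] wrote the Fay operator as a shuffle, which is our formula (1.1.3). In [CLZ2, §3.1] they show that Tsunogai's derivations preserve the solutions of the linearized relations, a result close to Lemma 2.1. Correction terms for the unreduced iterated integrals were obtained analytically in [Ka] and [CLZ2, §2.3]. Those formulas concern the group-like series rather than the derivation $\psi$.

The operator $\mu$ and the pairing $\odot$ of §1.3 are graded forms of Turaev's loop operations. For these, including the invariance of the pairing and the link with Kashiwara–Vergne theory, see [MT], [M] and [AKKN]. The idea of reading such operations off a braid relation is due to Massuyeau [M]. It was developed in genus zero in [Ku] and [HR], and in higher genus in [T] and [N]. In particular, Lie algebra extensions of the kind used in §2.3 are studied in [N], and Proposition 2.3 is an explicit genus one instance of this method. What I have not found in the literature is the identification of $\mathcal F$ with $\mu$, and the resulting proof of Theorem B.

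## §1. The Fay operator as a contraction

### §1.1. The Fay operator and shuffles

We introduce variables $x_0,\dots,x_r$ with $u_i=x_i-x_{i-1}$, and write $B(x_0:\cdots:x_r)$ for $B(x_1-x_0,\dots,x_r-x_{r-1})$.

For $f\in U$, let $f[x_0,\dots,x_r]$ be the image of the part of $f$ of degree $r$ in $b$ under
$$a^{k_0}b\,a^{k_1}\cdots b\,a^{k_r}\mapsto x_0^{k_0}x_1^{k_1}\cdots x_r^{k_r},$$
and set
$$f\langle x_0,\dots,x_r\rangle=\frac{f[x_0,\dots,x_r]}{(x_1-x_0)\cdots(x_r-x_{r-1})}.$$
Concatenation of words gives
$$(fg)\langle x_0,\dots,x_r\rangle=\sum_{j=0}^r f\langle x_0,\dots,x_j\rangle\,g\langle x_j,\dots,x_r\rangle.\tag{1.1.1}$$
Since $C_k[x_0,x_1]=(x_0-x_1)^{k-1}$, it follows that if $F=ma(f)$ and $r\ge1$, then
$$f\langle x_0,\dots,x_r\rangle=F'(x_0:\cdots:x_r).\tag{1.1.2}$$
Finally, since $x_i-x_0=\overline u_i$, the definition of the Fay operator reads
$$\mathcal F(B)(u_1,\dots,u_r)=\sum_{i=0}^r B(x_1:\cdots:x_i:x_0:x_{i+1}:\cdots:x_r).\tag{1.1.3}$$

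### §1.2. The Fay operator and the contraction

**Proposition 1.1.** *Let $F=ma(f)$ and $r\ge1$. With $x_i=\overline u_i$, we have*
$$\mathcal F(F')(u_1,\dots,u_r)=\mu(f)\langle x_1,\dots,x_r\rangle.\tag{1.2.1}$$

**Proof.** For $0\le i\le r$, set $P_i=f[x_1,\dots,x_i,0,x_{i+1},\dots,x_r]$. Each non-zero term of (0.2) deletes one letter $b$ and a neighbouring $a$. The terms deleting the $i$-th $b$ of a word replace the maximal factor $a^kba^l$ around it by $(1_{l>0}-1_{k>0})\,a^{k+l-1}$. With $0^0=1$, we have
$$(1_{l>0}-1_{k>0})\,x_i^{k+l-1}=\frac{0^kx_i^l-x_i^k0^l}{x_i}.$$
Therefore
$$\mu(f)[x_1,\dots,x_r]=\sum_{i=1}^r\frac{P_{i-1}-P_i}{x_i}=\frac{P_0}{x_1-0}+\sum_{i=1}^{r-1}\frac{(x_{i+1}-x_i)\,P_i}{(0-x_i)(x_{i+1}-0)}+\frac{P_r}{0-x_r}.$$
Dividing by $(x_2-x_1)\cdots(x_r-x_{r-1})$ gives
$$\mu(f)\langle x_1,\dots,x_r\rangle=\sum_{i=0}^r f\langle x_1,\dots,x_i,0,x_{i+1},\dots,x_r\rangle.$$
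By (1.1.2), this is the right-hand side of (1.1.3) for $B=F'$ and $x_0=0$. ◇

The contraction of the Bernoulli series is easy to compute. We have $\mu(b^{n-j}ab^j)=(1_{j<n}-1_{j>0})\,b^{n-1}$, so only the two extreme terms in the expansion of $ad(b)^n(a)$ contribute. Hence
$$\mu\big(ad(b)^n(a)\big)=0\quad\text{for all even } n\ge0.\tag{1.2.2}$$
Since $\mu(t)=-2$, formula (0.1) yields
$$\mu(t_{01})=1.\tag{1.2.3}$$

### §1.3. The contraction and derivations

Let $I\subset U$ be the ideal of series without constant term. Define a bilinear pairing on $U$ by $1\odot f=f\odot1=0$ and
$$(pz)\odot(z'q)=\omega(z,z')\,pq$$
for words $p,q$ and letters $z,z'$. For $f,g\in I$ and $p,q\in U$, we have
$$\mu(fg)=\mu(f)\,g+f\,\mu(g)+f\odot g,\tag{1.3.1}$$
$$(pf)\odot(gq)=p\,(f\odot g)\,q,\tag{1.3.2}$$
$$f\odot t=f=t\odot f.\tag{1.3.3}$$
The first two identities are immediate on words. By the second, it suffices to check the third for $f=a$ and $f=b$, where it follows from $t=ab-ba$.

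**Lemma 1.2.** *Let $D$ be a derivation of $U$ with $D(I)\subset I$ and $D(t)=0$. Then $[\mu,D]=\mu D-D\mu$ is a derivation of $U$. It annihilates $t$ and sends each letter $z$ to $\mu(Dz)$.*

**Proof.** Let $\delta=[\mu,D]$. Its values on $t$ and on the letters follow from $\mu(t)=-2$ and $\mu(z)=0$, and clearly $\delta(1)=0$. For $f,g\in I$, (1.3.1) gives $\delta(fg)=\delta(f)g+f\delta(g)+\theta(f,g)$, where
$$\theta(f,g)=Df\odot g+f\odot Dg-D(f\odot g).$$
By (1.3.2) we have $\theta(f,gq)=\theta(f,g)\,q$ for all $q\in U$, and by (1.3.3) we have $\theta(f,t)=0$. Thus $\theta(f,a)\,b=\theta(f,b)\,a$. The words on the two sides end in different letters, so $\theta(f,a)=\theta(f,b)=0$. Hence $\theta=0$. ◇

### §1.4. The Fay operator and the Kashiwara–Vergne condition

This subsection is not used in the proof of Theorem B.

A mould is *alternal* if its sum over the shuffles of $(u_1,\dots,u_i)$ and $(u_{i+1},\dots,u_r)$ vanishes for $0<i<r$. It is *push-invariant* if it is unchanged under $(u_1,\dots,u_r)\mapsto(-\overline u_r,u_1,\dots,u_{r-1})$, that is, under cyclic permutation of $x_0,\dots,x_r$. The *swap* of a mould $M$ is
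$$swapM(v_1,\dots,v_r)=M(0:v_r:\cdots:v_1).$$
Given a polynomial mould $A$, set $M=A/(u_1\cdots u_r\overline u_r)$. By definition [S, Definition 1.2], $A$ lies in $ma(\mathfrak{krv}_{ell})$ when $M$ is alternal and push-invariant, and the sum of $swapM$ over the cyclic permutations of $v_1,\dots,v_r$ is constant in each depth $r\ge2$.

**Proof of Theorem A.** The factor $u_1\cdots u_r\overline u_r$ is symmetric and push-invariant, so $A$ is alternal and push-invariant exactly when $M$ is. Assume this, and apply (1.1.3) to $A'=(x_r-x_0)M$.

The terms $i=0$ and $i=r$ contain the same value of $M$, with factors $x_r-x_0$ and $x_0-x_1$. All other terms carry the factor $x_r-x_1$. Rotating $x_0$ to the front of each term, we obtain
$$\mathcal F(A')=(x_r-x_1)\sum_{i=0}^{r-1}M(x_0:x_{i+1}:\cdots:x_r:x_1:\cdots:x_i).$$
Here $x_r-x_1=u_2+\cdots+u_r$. For $x_0=0$ and $v_j=x_{r+1-j}$, the sum is the cyclic sum of $swapM$. So this cyclic sum equals a constant $k_r$ if and only if $\mathcal F(A')=k_r(u_2+\cdots+u_r)$. ◇

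## §2. The derivation $\psi$ and its commutator with the contraction

### §2.1. The construction of $\psi$

From now on, $K$ is the ring $\bar R$ of elliptic multizetas modulo $2\pi i$ of [LMS]. It contains the multiple zeta values modulo $\zeta(2)$. Following [LMS] and [S, §2.3], one sets
$$\Psi=e^{r_\tau}\circ e^{\psi_{KZ}}=e^\psi,$$
so that $\psi$ is the Campbell–Hausdorff product of two derivations $r_\tau$ and $\psi_{KZ}$.

The derivation $r_\tau$ is a Lie series in Tsunogai's derivations $\epsilon_{2k}$, $k\ge0$. Its coefficients are iterated Eisenstein integrals, whose values play no role here. The $\epsilon_{2k}$ annihilate $t$ and are given by
$$\epsilon_{2k}(b)=ad(b)^{2k}(a),\qquad\epsilon_{2k}(a)=\sum_{j=0}^{k-1}(-1)^j\big[ad(b)^j(a),\,ad(b)^{2k-1-j}(a)\big].$$

To describe $\psi_{KZ}$, let $\mathfrak t_{1,3}$ be the completed Lie algebra with generators $a_i,b_i$ for $i=1,2,3$ and relations
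$$z_1+z_2+z_3=0,\qquad[z_i,z_j]=0,\qquad t_{ij}=t_{ji},\qquad[z_k,t_{ij}]=0.\tag{2.1.1}$$
Here $z$ stands for either $a$ or $b$, the indices $i,j,k$ are distinct, and $t_{ij}=[b_i,a_j]$.

An element of $\mathfrak{grt}_{ell}$ ([En]; see also [S1, §1.2]) consists of a Lie series $\varphi(X,Y)\in\mathfrak{grt}$ and a derivation $D$ of $L$ annihilating $t$, such that
$$\begin{aligned}z_1&\mapsto(Dz)(a_1,b_1)+[z_1,\varphi(t_{12},t_{23})],\\ z_2&\mapsto(Dz)(a_2,b_2)+[z_2,\varphi(t_{12},t_{13})],\\ z_3&\mapsto(Dz)(a_3,b_3)\end{aligned}$$
defines a derivation of $\mathfrak t_{1,3}$. We only use the fact that the first relation of (2.1.1) is respected:
$$\sum_{i=1}^3(Dz)(a_i,b_i)+[z_1,\varphi(t_{12},t_{23})]+[z_2,\varphi(t_{12},t_{13})]=0.\tag{2.1.2}$$

The Drinfel'd associator reduced modulo $\zeta(2)$ lies in the group $GRT$. Let $\varphi_{KZ}\in\mathfrak{grt}$ be its logarithm. By definition, $(\varphi_{KZ},\psi_{KZ})$ is the image of $\varphi_{KZ}$ under Enriquez's section $\mathfrak{grt}\to\mathfrak{grt}_{ell}$. In particular, this pair satisfies (2.1.2).

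We also need the classical expansion [D]
$$\Phi_{KZ}(X,Y)=\Phi_{KZ}(Y,X)^{-1}\equiv1+\sum_{r\ge2}\zeta(r)\,ad(Y)^{r-1}(X),$$
where $\equiv$ denotes equality up to terms of degree at least $2$ in $X$. The group law $\Phi_1(\Phi_2X\Phi_2^{-1},Y)\,\Phi_2$ of $GRT$ is additive on the terms linear in $X$, and the even zeta values vanish modulo $\zeta(2)$. Hence
$$\varphi_{KZ}\equiv\sum_{r\ge3\text{ odd}}\zeta(r)\,ad(Y)^{r-1}(X).\tag{2.1.3}$$

### §2.2. The derivations $\epsilon_{2k}$

**Lemma 2.1.** *We have $[\mu,\epsilon_{2k}]=0$ for all $k\ge0$.*

**Proof.** By Lemma 1.2, $\delta=[\mu,\epsilon_{2k}]$ is a derivation with $\delta(t)=0$, and $\delta(b)=0$ by (1.2.2). Thus $[\delta(a),b]=0$, so $\delta(a)$ is a power series in $b$ alone. On the other hand, $\epsilon_{2k}(a)$ is homogeneous of degree $2$ in $a$, so $\delta(a)=\mu(\epsilon_{2k}(a))$ is homogeneous of degree $1$ in $a$. Hence $\delta(a)=0$. ◇

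### §2.3. The derivation $\psi_{KZ}$

We will evaluate (2.1.2) to first order in $t_{12}$. Let $\mathfrak g=L\oplus L\oplus U$, with elements written $f^{(1)}+g^{(2)}+\{m\}$. Keep the usual bracket on each copy of $L$, make the third summand abelian, and set
$$[f^{(1)},\{m\}]=\{fm\},\qquad[g^{(2)},\{m\}]=-\{mg\},\qquad[f^{(1)},g^{(2)}]=\{f\odot g\}.$$
This makes $\mathfrak g$ a Lie algebra. For triples with an entry in the third summand, the Jacobi identity holds because left and right multiplication give commuting actions of $L$ on $U$. For triples meeting both copies of $L$ and nothing else, it follows from (1.3.2).

**Lemma 2.2.** *(i) The map $d(f)=f^{(1)}+f^{(2)}+\{\mu(f)\}$ is a Lie morphism $L\to\mathfrak g$.*

*(ii) There is a Lie morphism $\rho:\mathfrak t_{1,3}\to\mathfrak g$ with $\rho(z_1)=z^{(1)}$, $\rho(z_2)=z^{(2)}$ and $\rho(z_3)=-d(z)$ for $z=a,b$. It satisfies*
$$\rho(t_{12})=\{1\},\qquad\rho(t_{13})=t^{(1)}-\{1\},\qquad\rho(t_{23})=t^{(2)}-\{1\}.$$

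**Proof.** (i) The third component of $[d(f),d(g)]$ is
$$[\mu(f),g]+[f,\mu(g)]+f\odot g-g\odot f,$$
which equals $\mu([f,g])$ by (1.3.1).

(ii) We check the four relations (2.1.1). The first holds because $\mu(z)=0$, and the second because $z\odot z=0$.

Next, $t_{12}\mapsto\{b\odot a\}=\{1\}$ and $t_{21}\mapsto-\{a\odot b\}=\{1\}$. It follows that for $i=1,2$, both $t_{i3}$ and $t_{3i}$ map to $-[b,a]^{(i)}-\{1\}=t^{(i)}-\{1\}$. This gives the third relation.

Finally, $[z_1,t_{23}]$, $[z_2,t_{13}]$ and $[z_3,t_{12}]$ map to
$$\{z\odot t-z\},\qquad\{z-t\odot z\},\qquad\{z-z\},$$
and these vanish by (1.3.3). ◇

**Proposition 2.3.** *For all $f\in U$, we have $[\mu,\psi_{KZ}](f)=[f,Z]$.*

**Proof.** The element $\rho(t_{12})=\{1\}$ lies in an abelian ideal of $\mathfrak g$. On this ideal, $\rho(t_{13})$ acts as left multiplication by $t$, and $\rho(t_{23})$ as right multiplication by $-t$. All the exponents $r-1$ in (2.1.3) are even, so
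$$\rho\big(\varphi_{KZ}(t_{12},t_{13})\big)=\rho\big(\varphi_{KZ}(t_{12},t_{23})\big)=\{Z\}.$$
Fix a letter $z$, and put $g=\psi_{KZ}(z)$ and $\tilde g=g(-a,-b)$. By Lemma 2.2, $\rho\big(g(a_3,b_3)\big)=d(\tilde g)$. The image of (2.1.2) under $\rho$ is therefore
$$(g+\tilde g)^{(1)}+(g+\tilde g)^{(2)}+\{\mu(\tilde g)+zZ-Zz\}=0.$$
The first component gives $\tilde g=-g$, and the third then gives $\mu(g)=[z,Z]$. By Lemma 1.2, $[\mu,\psi_{KZ}]$ and $f\mapsto[f,Z]$ are thus two derivations that agree on $a$ and $b$. ◇

### §2.4. The Campbell–Hausdorff product

**Theorem 2.4.** *Identity (0.3) holds: $[\mu,\psi](f)=[f,Z]$ for all $f\in U$.*

**Proof.** Let $\mathfrak d$ be the space of derivations $D$ such that $D(t)=0$ and $[\mu,D]$ is the bracket with a power series in $t$. Such an inner derivation commutes with every derivation annihilating $t$. So for $D_1,D_2\in\mathfrak d$, we have
$$[\mu,[D_1,D_2]]=[[\mu,D_1],D_2]+[D_1,[\mu,D_2]]=0.$$
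Thus $\mathfrak d$ is a Lie algebra in which all brackets commute with $\mu$.

By Lemma 2.1 and Proposition 2.3, $\mathfrak d$ contains the $\epsilon_{2k}$ and $\psi_{KZ}$. The difference $\psi-\psi_{KZ}$ is a convergent linear combination of the $\epsilon_{2k}$ and of iterated brackets of the $\epsilon_{2k}$ and $\psi_{KZ}$. It therefore commutes with $\mu$, and $[\mu,\psi]=[\mu,\psi_{KZ}]$. ◇

## §3. The Fay relations

### §3.1. The correction term

It remains to express the bracket with $Z$ in terms of moulds.

**Lemma 3.1.** *Let $f,g\in L$ have moulds $F,G$, and let $\lambda$ be the coefficient of $a$ in $g$. If $\mu(f)-[g,Z]$ is a constant, then for $r\ge2$,*
$$\mathcal F(F')(u_1,\dots,u_r)=-\lambda\,rc_r(u_2+\cdots+u_r)+\sum_{i=3}^{r-1}ic_i\Big(G'(u_2,\dots,u_{r-i+1})-G'(u_{i+1},\dots,u_r)\Big).\tag{3.1.1}$$

**Proof.** Since $t\langle x_0,x_1\rangle=-1$ and $Z$ contains only even powers of $t$, we have $Z\langle x_1,\dots,x_i\rangle=ic_i$. A constant contributes nothing to the right-hand side of (1.2.1) when $r\ge2$. So Proposition 1.1 and (1.1.1) give
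$$\mathcal F(F')=[g,Z]\langle x_1,\dots,x_r\rangle=\sum_{i=3}^r ic_i\Big(g\langle x_1,\dots,x_{r-i+1}\rangle-g\langle x_i,\dots,x_r\rangle\Big).$$
The term $i=r$ equals $\lambda\,rc_r(x_1-x_r)$, and the others are given by (1.1.2). ◇

### §3.2. The Lie-like series

**Proof of Theorem B.** We have $\mu(a)=0$, $\mu(t_{01})=1$ and $[t,Z]=0$. Theorem 2.4 therefore gives
$$\mu(\bar{\mathbf e}_\tau)=[a,Z],\qquad\mu(\bar{\mathbf a}_\tau)=[t_{01},Z]=[-a+\hat t,Z].$$
The first formula of the theorem is (3.1.1) with $\lambda=1$ and $G=0$. The second is (3.1.1) with $\lambda=-1$ and $G=T$.

If $r$ is even, then $c_r=0$. For odd $i$, the mould $T'$ is then evaluated in the odd depth $r-i$, where it vanishes by (0.1). So both expressions are zero. ◇

### §3.3. The series before linearization

The reduced elliptic generating series is $\bar E_\tau=\Psi(a)$, and the logarithm of the reduced elliptic associator is $\log\bar A_\tau=\Psi(t_{01})$. In [S, §3.3], their Fay corrections are described by a recursive procedure. Theorem 2.4 gives them in closed form.

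**Corollary 3.2.** *Formula (3.1.1) holds with $F=G=ma(\bar E_\tau)$ and $\lambda=1$. It also holds with $F=G=ma(\log\bar A_\tau)$ and $\lambda=-1$.*

**Proof.** The derivation $\delta:f\mapsto[f,Z]$ commutes with $\psi$, because $\psi(t)=0$. Hence $[\mu,\psi^n]=n\,\delta\,\psi^{n-1}$, and so $[\mu,\Psi]=\delta\,\Psi$. Applying this to $a$ and $t_{01}$ gives
$$\mu(\bar E_\tau)=[\bar E_\tau,Z],\qquad\mu(\log\bar A_\tau)=1+[\log\bar A_\tau,Z].$$
The linear terms of these two Lie series are $a$ and $-a$ respectively, so Lemma 3.1 applies with the stated values of $\lambda$. ◇

**Remark.** The low-depth tables of [S, §3.3], which are not part of Theorem B, do not agree with the corollary in every entry. For example, the depth $3$ correction for $\bar E_\tau$ is $-\zeta(3)(u_2+u_3)$, the same as for $\bar{\mathbf e}_\tau$, whereas it is listed there as $0$.
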